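# Linear-time subsequence and supersequence regex matching under regular constraints and on compressed text

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli, Dudek, Manea, Ringleb and Schmid decide in time $O(n+m)$ whether a word of length $n$ has a subsequence, or a supersequence, accepted by an automaton of size $m$. They ask which other string relations allow linear time. We strengthen their theorem in three ways. First, we classify all regular constraints on the positions that a subsequence may use: a decidable condition gives time $O(n+m)$, and every other constraint is at least as hard as multi-pair reachability. Second, we classify all ultimately periodic gap-length constraints, for subsequences and for supersequences. Third, over a fixed alphabet, all our linear-time algorithms run in time $O(g+m)$ when the word is given by a grammar of size $g$.

## 1. Introduction

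Throughout, $w$ is a word of length $n$. The automaton $A$ is an $\varepsilon$-NFA with initial state $q_0$, final state $q_f$, and $m$ states and transitions in total. A regular expression converts to such an automaton in linear time. As in [1], we use the word RAM and an integer alphabet $\Sigma$ whose size $\sigma$ is at most linear in the input size. All our algorithms are deterministic.

### 1.1 Previous results

The main theorem of [1] (Theorems 4.1 and 4.7 there) decides in time $O(n+m)$ whether $A$ accepts a subsequence of $w$, and likewise a supersequence. The authors ask for further string relations with this property. They name subsequences with bounded gaps as a test case and expect it to be hard.

For constrained embeddings, the best general bound we know is $O(nm)$, by a product construction. Product-time bounds for a single pattern word, with gap constraints given in the input, appear in [2, 3]. For ordinary regex matching, the recent algorithm of Bille and Gørtz [4] saves nearly two logarithmic factors over $O(nm)$.

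Now suppose that $w$ is given by a *straight-line program* (SLP) of size $g$, that is, a context-free grammar generating only $w$. Whether a word $p$ is a subsequence of $w$ can be decided in time $O(g|p|)$ [5], and in time $O(g+|p|\log n)$ over a fixed alphabet [6]. For automata, grammar balancing [7] leads to $O(g+m\log n)$. Time $O(g+|p|)$ is known for contiguous occurrences [8]. If both words are compressed, subsequence testing is PSPACE-complete [9].

### 1.2 New results

The bound of [1] is optimal for its problem and input format. We obtain it for much larger classes of problems, and we replace $n$ by $g$.

**Regular selection rules.** Fix a finite set $C$ of colours and a marked copy $\bar C$. The input assigns a colour to each letter of $\Sigma$. Let $\pi\colon(C\cup\bar C)^*\to C^*$ send both $c$ and $\bar c$ to $c$. A *marking* of $\gamma\in C^*$ is a word $x$ with $\pi(x)=\gamma$. A marking of the colour word of $w$ *selects* the subsequence at its marked positions.

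A *rule* is a fixed regular language $K\subseteq(C\cup\bar C)^*$. The problem $\mathrm{Sub}(K)$ asks whether some marking in $K$ selects a word accepted by $A$. The subsequence, equality, prefix, infix and bounded-gap relations are all given by rules.

Let $h\colon(C\cup\bar C)^*\to M$ be the syntactic morphism of $K$, and put $F=h(K)$. Choose $\omega\ge1$ such that all $\omega$-th powers in the finite monoid $M$ are idempotent. Call $K$ **elastic** if

$$\alpha\, z^\omega\, x\,y\, z'^{\omega}\beta\in K\quad\Longrightarrow\quad \alpha\, z^\omega\, x\,\pi(yx)^\omega\, y\, z'^{\omega}\beta\in K \tag{1}$$

for all $\alpha,\beta,x,y,z,z'\in(C\cup\bar C)^*$ with $\pi(z)=\pi(xy)=\pi(z')$. Informally, unselected periods may be inserted in the middle of a periodic stretch. The condition does not depend on the choice of $\omega$.

*Pair Reachability* asks, for a digraph and pairs $(s_1,t_1),\dots,(s_k,t_k)$, whether some $s_i$ reaches $t_i$. It contains triangle detection: take four copies of the vertex set, join consecutive copies by the edges, and pair the first and last copy of each vertex. To our knowledge, no linear-time algorithm is known even for this special case.

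**Theorem 1.** Let $K$ be a rule.

- (a) If $K$ is elastic, then $\mathrm{Sub}(K)$ is solvable in time $O(n+m)$.
- (b) Otherwise, Pair Reachability reduces to $\mathrm{Sub}(K)$ in linear time.
- (c) Elasticity is decidable. For some non-elastic $K$, the problem $\mathrm{Sub}(K)$ reduces to Pair Reachability in linear time.

Hence the linear-time rules are exactly the elastic ones if and only if Pair Reachability has no linear-time algorithm. The subsequence theorem of [1] is the case $K=(C\cup\bar C)^*$. Section 3.5 gives further examples.

**Gap lengths.** Fix a nonempty, ultimately periodic set $G\subseteq\mathbb N$. Write $u\le_G v$ if
$$v=v_0\,u[1]\,v_1\cdots u[k]\,v_k,\qquad k=|u|,\qquad |v_i|\in G\ \text{ for }0<i<k.$$
The problem $\mathrm{Sub}[G]$ asks for $u\in L(A)$ with $u\le_G w$. The problem $\mathrm{Sup}[G]$ asks for $u\in L(A)$ with $w\le_G u$.

Let $P$ be the least eventual period of $G$. Let $R\subseteq\mathbb Z_P$ be the set of residues that occur infinitely often in $G$.

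*Hitting Set* [10] has as input sets $S_1,\dots,S_N,S'_1,\dots,S'_N\subseteq\{1,\dots,d\}$, given as bit vectors. It asks whether some $S_i$ meets every $S'_j$. We know of no linear-time algorithm for it.

**Theorem 2.** The following classification holds. Hardness is under linear-time reductions.

| Case | $\mathrm{Sub}[G]$ | $\mathrm{Sup}[G]$ |
|---|---|---|
| (a) $G\bmod P=R$, a single residue | $O(n+m)$ | $O(n+m)$ |
| (b) $G\bmod P=R$, at least two residues | $O(n+m)$ | at least as hard as Hitting Set |
| (c) $G\bmod P\ne R$ | at least as hard as testing $w\in L(A)$ | at least as hard as testing $w\in L(A)$ |

The reductions in (c) preserve regular expressions and fixed alphabets.

The main theorem of [1] is the case $G=\mathbb N$ of (a). Case (b), which contains the non-multiples of 3, shows that the two relations behave differently. Case (c) confirms the expectation of [1] about bounded gaps.

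**Theorem 3.** Let $w$ be given by an SLP of size $g$.

- (a) Over a fixed alphabet, every problem given an $O(n+m)$ bound in Theorems 1 and 2 is solvable in time $O(g+m)$. This includes both problems of [1].
- (b) Over an arbitrary alphabet, both problems of [1] are solvable in time $O(\sigma^2g+\sigma m)$. Time $O(g+m)$ for either one would detect triangles in $N$-vertex graphs in time $O(N^2)$.

Over a fixed alphabet, every word has an SLP of size $O(n/\log n)$, and $g$ can be as small as $O(\log n)$. To our knowledge, part (a) is new even for testing whether one explicit word is a subsequence of $w$.

**Scope.** The hidden constants depend on $K$ or $G$, and in Theorem 3(a) on $\sigma$. Theorem 1(b) uses general $\varepsilon$-NFAs and growing alphabets. For supersequences we classify gap-length constraints only. All hardness results are stated as reductions. None relies on SETH, whose refutation was recently announced (see [11]).

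## 2. Queries on paths in a forest

If $u$ is an ancestor of $v$ in a rooted forest, let $(u,v]$ be the downward path from $u$ to $v$, without $u$. We use the fact that the ancestor of a node at a given depth can be found in constant time after linear preprocessing [12]. Part (b) below adapts the tape technique of Bojańczyk and Parys [13].

**Lemma 4.** After linear preprocessing of a forest, each of the following queries takes constant time.

- (a) Some nodes are flagged. Find the first flagged node of $(u,v]$, if there is one.
- (b) Each non-root node $v$ carries a partial map $f_v\colon Z\to Z$, where $Z$ is a fixed finite set. Apply the maps along $(u,v]$, in order, to a given $z\in Z$. Return the result, or else the first node whose map is undefined on its argument, together with that argument.

If the forest is a path, nodes can be appended in amortized constant time.

*Proof.* (a) For each node $v$, store its lowest flagged ancestor and the number $d(v)$ of its flagged ancestors, counting $v$ as its own ancestor. If $d(v)=d(u)$, there is no answer. Otherwise the answer is the $(d(u)+1)$-th flagged ancestor of $v$ from the top. This is a level-ancestor query in the forest of flagged nodes.

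(b) At each node $v$ we fix an enumeration $z_v^1,\dots,z_v^{|Z|}$ of $Z$. At roots it is arbitrary. Let $v$ have parent $p$. If $f_v(z_p^i)$ is defined and equals no $f_v(z_p^{i'})$ with $i'<i$, put $z_v^i=f_v(z_p^i)$. Otherwise call $v$ an *$i$-break*. Give the remaining indices the unused elements of $Z$.

A run that has index $i$ keeps this index until the next $i$-break, which part (a) finds. There the run either becomes undefined or moves to a smaller index. So $|Z|$ queries of type (a) suffice.

On a path, level-ancestor queries are array lookups, and all data at a new node is computed from its parent. ∎

## 3. Proof of Theorem 1

Let $\gamma=c_1\cdots c_n$ be the colour word of $w$, and write $\gamma(i,j]=c_{i+1}\cdots c_j$. If $x$ marks an interval of $\gamma$, then $x(i,j]$ denotes its part over positions $i+1,\dots,j$ of $\gamma$.

### 3.1 Elastic rules have short ladders

A *ladder* of length $B$ consists of positions $0\le j_1<\dots<j_B\le n$, markings $x_k$ of $\gamma(0,j_k]$, and markings $y_k$ of $\gamma(j_k,n]$, such that

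$$x_ky_k\in K\ \text{ for all }k,\qquad x_k\,\gamma(j_k,j_l]\,y_l\notin K\ \text{ for all }k<l.$$

**Lemma 5.** If $K$ is elastic, the length of a ladder is bounded by a constant depending only on $K$.

*Proof.* Label each pair $k<l$ by
$$\bigl(h(x_k),\ h(x_l(0,j_k]),\ h(y_k(j_l,n]),\ h(\gamma(j_k,j_l])\bigr)\in M^4.$$
By Ramsey's theorem, a long enough ladder has five indices whose pairs all carry the same label $(\xi,\mu,\nu,e)$. Renumber them $0,\dots,4$. Splitting $\gamma(j_0,j_2]$ at $j_1$ shows that $e^2=e$.

Split $x_2=\alpha x$ at position $j_1$, and split $y_2=y\beta$ at position $j_3$. Put $z=x_4(j_1,j_3]$ and $z'=y_0(j_1,j_3]$. Then $\pi(z)=\pi(xy)=\pi(z')$.

The pairs $(1,2)$, $(1,4)$ and $(3,4)$ give $h(\alpha)=\mu=\mu\,h(z)$. The pairs $(2,3)$, $(0,3)$ and $(0,1)$ give $h(\beta)=\nu=h(z')\,\nu$. Hence the left word of (1) has image $h(x_2y_2)\in F$.

Since $h(\pi(yx))=e^2=e$ and $h(x_2)=\xi=h(x_1)$, the right word of (1) has image
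$$h(x_2)\,e\,h(y_2)=h\bigl(x_1\,\gamma(j_1,j_2]\,y_2\bigr)\notin F.$$
This contradicts elasticity. ∎

### 3.2 The algorithm

Let $\lambda_j\subseteq M$ be the set of images of the markings of $\gamma(j,n]$. One backward pass computes these sets, because $\lambda_n=\{1\}$ and $\lambda_{j-1}=\{h(c_j),h(\bar c_j)\}\lambda_j$.

For $X,Y\subseteq M$, write $X\sqsubseteq_jY$ if, for every $\mu\in\lambda_j$,
$$X\mu\cap F\ne\emptyset\ \Longrightarrow\ Y\mu\cap F\neq\emptyset.$$
This is a preorder containing inclusion, and it can be tested in constant time. The recurrence for $\lambda_j$ gives

$$X\sqsubseteq_{j-1}Y\ \Longrightarrow\ Xh(b)\sqsubseteq_jYh(b)\qquad\text{for }b\in\{c_j,\bar c_j\}.\tag{2}$$

The algorithm keeps a set $X(q)\subseteq M$ for each state $q$. All these sets start empty. An *offer* is a pair $(Y,q)$ with $Y\subseteq M$. Round $0$ creates the offer $(\{1\},q_0)$ and performs step 3 below. Rounds $j=1,\dots,n$ perform all three steps.

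1. Call a transition $(p,w[j],q)$ *useful* if $X(p)h(\bar c_j)\not\sqsubseteq_jX(q)h(c_j)$. For each useful transition, create the offer $(X(p)h(\bar c_j),q)$.
2. Replace every $X(q)$ by $X(q)h(c_j)$.
3. While there is a pending offer $(Y,q)$, remove it. If $Y\not\sqsubseteq_jX(q)$, then *update* $q$: add $Y$ to $X(q)$, and create the offer $(X(q),q')$ for each transition $(q,\varepsilon,q')$.

At the end, accept if $X(q_f)\cap F\ne\emptyset$.

**Correctness.** Let $E_j(q)$ be the set of all $h(x)$ such that $x$ marks $\gamma(0,j]$ and selects the label of a path from $q_0$ to $q$. We claim that after round $j$:

- (i) $X(q)\subseteq E_j(q)$;
- (ii) $X(p)\sqsubseteq_jX(q)$ for every transition $(p,\varepsilon,q)$;
- (iii) $E_j(q)\sqsubseteq_jX(q)$.

Claim (i) holds because, inductively, every set offered to $q$ in round $j$ lies in $E_j(q)$.

Step 2 preserves (ii), by (2). In step 3 the sets only grow, and each new value of $X(p)$ is offered to $q$. So (ii) holds at the end of the round.

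For $j=0$, claim (iii) follows from the initial offer and (ii). For $j\ge1$, let $X^-$ denote the values after round $j-1$. It suffices to treat the elements of $E_j(q)$ one at a time. Each has one of two forms.

- It is $s\,h(c_j)$ with $s\in E_{j-1}(q)$. Induction and (2) give $\{s\,h(c_j)\}\sqsubseteq_jX^-(q)h(c_j)\subseteq X(q)$.
- It is $s\,h(\bar c_j)$ with $s\in E_{j-1}(p)$, where $(p,w[j],q')$ is a transition and $q'$ reaches $q$ by $\varepsilon$-transitions. Then
$$\{s\,h(\bar c_j)\}\sqsubseteq_jX^-(p)h(\bar c_j)\sqsubseteq_jX(q')\sqsubseteq_jX(q).$$
The middle relation holds because either the transition was not useful or its offer was processed. The last relation is (ii).

Since $\lambda_n=\{1\}$, claims (i) and (iii) show that $X(q_f)$ meets $F$ exactly when $E_n(q_f)$ does. So the answer is correct.

**Each state is updated $O(1)$ times.** Suppose $q$ is updated in rounds $j_1<\dots<j_B$. Choose one update in each round $j_k$. By the definition of $\sqsubseteq_{j_k}$, there are markings $x_k$ and $y_k$ such that:

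- $h(x_k)$ is in the offered set;
- $x_ky_k\in K$;
- $X(q)h(y_k)\cap F=\emptyset$ just before the update.

For $k<l$, the set $X(q)$ contains $h(x_k\,\gamma(j_k,j_l])$ throughout step 3 of round $j_l$. Hence $x_k\,\gamma(j_k,j_l]\,y_l\notin K$. So these markings form a ladder, and Lemma 5 bounds $B$.

Within one round, each update enlarges $X(q)$, so $q$ has at most $|M|$ updates in that round.

### 3.3 Implementation

We perform step 2 lazily. Keep a growing path, the *clock*, and in round $j$ append a node labelled by right multiplication with $h(c_j)$. By Lemma 4(b), the product of the labels since any earlier time is available in constant time. Each $X(q)$ carries a time stamp and is brought up to date when accessed.

For each letter $a$, keep the transitions $(p,a,q)$ in doubly linked lists, called *buckets*, indexed by the pair $(X(p),X(q))$. A letter has a constant number of buckets, and they share one time stamp. Step 2 multiplies all sets by the same element. So we bring a letter up to date by multiplying its bucket indices by the elapsed product and concatenating lists whose indices coincide. This takes constant time.

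When $q$ is updated, we move each letter transition entering or leaving $q$ to its correct bucket, after bringing its letter and endpoints up to date. Together with the new offers, this costs $O(1+\deg q)$, where $\deg q$ counts incoming and outgoing transitions.

In step 1, we bring the letter $w[j]$ up to date and test its bucket indices. Only buckets of useful transitions are traversed. The target of a useful transition is updated in that round, so the traversal is charged to the in-degrees of updated states.

The total cost is $O(1)$ per round plus $O(1+\deg q)$ per update of $q$. This is $O(n+m)$, which proves Theorem 1(a).

### 3.4 Non-elastic rules

**Lemma 6.** In any violation of (1), both $zx$ and $yz'$ contain a marked letter.

*Proof.* If $zx$ has no mark, then $z=\pi(xy)$ and $x=\pi(x)$. Hence $z^\omega x\,\pi(yx)^\omega=z^{2\omega}x$, and the two words in (1) have the same image. The case of $yz'$ is symmetric. ∎

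*Proof of Theorem 1(b).* Fix a violation of (1), taking $\omega\ge3$, and put $p=\pi(xy)$. Given a digraph with $k$ pairs, define
$$\alpha_i=\alpha z^{i\omega}x,\qquad \beta_i=y\,z'^{(k+1-i)\omega}\beta\qquad(1\le i\le k).$$
Every $\alpha_i\beta_i$ marks the same word $\gamma=\pi(\alpha)\,p^{(k+1)\omega+1}\,\pi(\beta)$. Let $w$ consist of pairwise distinct letters and have colour word $\gamma$. Let $u_i$ be the word that $\alpha_i$ selects from a prefix of $w$. Let $v_i$ be the word that $\beta_i$ selects from a suffix.

The automaton contains the digraph, with all edges labelled $\varepsilon$. It reads $u_i$ from $q_0$ to $s_i$, and $v_j$ from $t_j$ to $q_f$. The words $u_i$ share one path for the selection $\alpha z^{k\omega}$, with a constant-length branch for each $i$. The words $v_j$ share a path symmetrically. So the construction takes linear time, and
$$L(A)=\{u_iv_j: s_i\text{ reaches }t_j\}.$$

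Since the letters of $w$ are distinct, at most one marking selects $u_iv_j$.

- If $i=j$, this marking is $\alpha_i\beta_i$, which is in $K$.
- If $i<j$, it is $\alpha_i\,\pi(yx)^{(j-i)\omega}\beta_j$. This has the same image as the right word of (1), so it is not in $K$.
- If $i>j$, no marking exists. By Lemma 6, $u_i$ uses a letter from copy $i\omega$ or $i\omega+1$ of $p$, and $v_j$ uses a letter from copy $j\omega+1$ or $j\omega+2$. Since $i\omega\ge j\omega+3$, these letters occur in the wrong order.

So the instance is positive exactly when some $s_i$ reaches $t_i$. ∎

*Proof of Theorem 1(c).* Consider the tuples $(h(u),h(u'),h(u''),h(\pi(u)))$ with $\pi(u)=\pi(u')=\pi(u'')$. They form a computable submonoid of $M^4$, generated by the tuples of one-letter words. Split $z$ and $z'$ after $|x|$ letters. The images of both words in (1) are then determined by $h(\alpha)$, $h(\beta)$ and two arbitrary elements of this submonoid. So (1) is a finite check.

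The rule $C^*\bar C\bar CC^*$ is not elastic: take $x=y=\bar c$, $z=z'=cc$, and $\alpha,\beta$ empty. To reduce its problem to Pair Reachability, take the graph of $\varepsilon$-transitions of $A$ and add vertices $a^+,a^-$ for each letter $a$. For each transition $(p,a,q)$:

- add the edge $a^+\to q$ if $q_0$ reaches $p$ by $\varepsilon$-transitions;
- add the edge $p\to a^-$ if $q$ reaches $q_f$ by $\varepsilon$-transitions.

Then $a^+$ reaches $b^-$ exactly when $ab\in L(A)$. Use the pairs $(w[j]^+,w[j+1]^-)$ for $1\le j<n$. ∎

### 3.5 Gap languages and examples

For a regular language $\Gamma\subseteq C^*$, let $K_\Gamma$ require every factor strictly between two consecutive marks to lie in $\Gamma$. Choose $\omega$ to work for the syntactic monoids of both $\Gamma$ and $K_\Gamma$.

**Proposition 7.** The rule $K_\Gamma$ is elastic if and only if $v(tv)^\omega\in\Gamma$ for all $v\in\Gamma$ and all $t\in C^*$ with $|t|\ge2$.

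*Proof.* Suppose $K_\Gamma$ is elastic. Write $t=bt'a$ with $a,b\in C$. Apply (1) with $x=\bar av$, $y=\bar bt'$, $z=z'=\pi(xy)$, and $\alpha,\beta$ empty. The only gap changes from $v$ to $v(tv)^\omega$.

Conversely, assume the condition and consider a violation of (1). By Lemma 6, the boundary between $x$ and $y$ splits a gap $v=v_1v_2\in\Gamma$. Put $s=\pi(yx)$, which is nonempty. Again by Lemma 6, $v_1$ is a suffix of $s^2$ and $v_2$ is a prefix of $s^2$. Hence $s^6=v_2tv_1$ with $|t|\ge2$.

The new gap $v_1s^\omega v_2$ is syntactically equivalent to $v_1s^{6\omega}v_2=v(tv)^\omega\in\Gamma$. All other gaps are unchanged, so there is no violation. ∎

The word $v(tv)^\omega$ begins and ends with $v$. So the condition holds for $LC^*$, $C^*L$ and $C^*LC^*$, for every regular $L$. It also holds for every language recognized by a finite group. By (1), elastic rules are closed under union and intersection.

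For example, linear time suffices if every gap must have length at least five, contain a prescribed colour pattern, and contain an even number of red letters.

## 4. Proof of Theorem 2

The bounds for $\mathrm{Sub}[G]$ in cases (a) and (b) follow from Proposition 7 and Theorem 1(a). Indeed, take $\omega$ to be a large multiple of $P$. If $|v|\in G$, then $|v(tv)^\omega|$ is large and has its residue in $R$, so it lies in $G$.

### 4.1 Supersequences in case (a)

**Reduction to cofinite $G$.** Let $R=\{r\}$. By a product with a $P$-cycle, make $A$ tag each letter with its position modulo $P$. For each $\varphi\in\mathbb Z_P$, form an instance in which $w[i]$ has the tag $\varphi+i(r+1)$.

Together, these $P$ instances describe exactly the embeddings whose inner gaps all have length $r$ modulo $P$. In them we may add to $G$ all numbers of other residues. So assume from now on that $G$ contains every number at least $T$, for a constant $T\ge1$.

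**Contraction.** Delete unreachable states, rejecting if $q_f$ is among them. As in [1], contract the strongly connected components. Letter transitions inside a component become loops. Discard $\varepsilon$-loops and duplicate transitions.

This preserves the answer. A path of $A$ maps to a path with the same label. Conversely, lift a contracted path by joining its transitions inside components. If a gap visits a component containing a letter transition, we can go round a cycle until the gap has length at least $T$. Every other gap gains only $\varepsilon$-transitions.

So we may assume that $A$ is acyclic apart from letter loops. Below, "predecessor" and "successor" ignore loops.

**State values.** For $i\ge1$, let $D_i(q)$ be the set of numbers $\min(|v_i|,T)$ over all paths from $q_0$ to $q$ with label
$$v_0\,w[1]\,v_1\cdots w[i]\,v_i,\qquad |v_1|,\dots,|v_{i-1}|\in G.$$
Put $D_0(q)=\{T\}$. At time $i$, call $q$ *alive* if $D_i(q)\ne\emptyset$, *dead* otherwise, and *full* if $T\in D_i(q)$. We must decide whether $q_f$ is alive at time $n$. Two facts hold.

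- **(F1)** Successors of alive states are alive. Successors of full states are full. An alive state with a loop is full.
- **(F2)** A state that is alive, or full, has that property at all earlier times. A state alive at time $i+T$ is full at time $i$.

For (F1), extend the path. For (F2), regard the last matched letters as part of the final gap.

For each state we store either the flag "full" or the exact set $D_i(q)$. Call $q$ *active* in round $i$ if it is alive at time $i-1$ and not full at time $i$. By (F2), only active states change their stored value, and each state is active in at most $T+1$ rounds.

**The recurrence.** Let $a=w[i]$. A transition $(p,b,q)$ with $p\neq q$ *contributes* the following to $q$:

- the set $D_i(p)$, if $b=\varepsilon$;
- the set $\{\min(\ell+1,T):\ell\in D_i(p)\}$, if $b$ is a letter;
- in addition the value $0$, if $b=a$ and $D_{i-1}(p)\cap G\ne\emptyset$.

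The last intersection is nonempty whenever $p$ was full. Predecessors dead at time $i-1$ contribute nothing.

Let $q$ be alive at time $i-1$, and let $Y$ be the union of its contributions. If $q$ has no loop, then $D_i(q)=Y$. If $q$ has a loop, then by (F1) it is full at time $i$ when $Y\neq\emptyset$ or it has an $a$-loop, and it is dead otherwise.

A *source* is an alive state with no alive predecessor. By the recurrence, a source stays full if it has an $a$-loop, and dies otherwise.

**One round.** We keep the sources in the data structure of [1, Lemma 4.6]. It supports inserting a state, and removing and returning all stored states without an $a$-loop. If each state is inserted at most once, then $k$ operations take total time $O(k+m)$.

Each state also stores the number of its incoming non-loop transitions from alive states. Round $i$ proceeds as follows.

1. Extract the sources without an $a$-loop. Give them the new value $\emptyset$ and put them in a queue.
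2. Repeatedly take a state from the queue and send its contributions along its outgoing non-loop transitions. When a state has received a contribution, possibly empty, along every counted transition, evaluate the recurrence for it. Queue it if it is not full.
3. Store the new values, decrease the counters of successors of states that died, and insert the new sources. Clear the temporary data of the states touched.

Every evaluation is exact, so only active states are queued. By (F1), all predecessors of an active state that were alive at time $i-1$ are active. Induction in topological order then shows that every active state is queued. So the round is correct.

**Time.** Step 2 needs to test for an $a$-loop only if $Y=\emptyset$. In that case all predecessors of $q$ are dead at time $i$, so $q$ is a source or dead from then on. This happens once per state, and we can afford to scan its loops.

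Apart from the source structure, the remaining work in a round is $O(1)$ plus $O(1+\deg q)$ for each active state $q$. Each state is active at most $T+1$ times, so the total time is $O(n+m)$. ∎

### 4.2 Supersequences in case (b)

Choose distinct $r_0,r_1\in R$ and put $\delta=r_1-r_0$. Since $P$ is the least eventual period, $R+\delta\ne R$. So there is $r\in R$ with $r+\delta\notin R$.

Put $\Delta=R-r$. Then $0\in\Delta$ and $\delta\notin\Delta$. Moreover,
$$\delta=(r_1-r)+(P-1)(r_0-r)$$
is a sum of $P$ elements of $\Delta$. By symmetry, so is $-\delta$.

Given a Hitting Set instance, form the word
$$\prod_{j=1}^N\Bigl(\#^P\,a\,\Bigl(\prod_{x\in S'_j}x^P\Bigr)\,b\Bigr),$$
where $\#,a,b$ are fresh letters. Obtain $w$ by tagging the $t$-th letter with $t\bmod P$. For each $i$, define sets of allowed *offsets*:
$$O_i(\#)=\mathbb Z_P,\quad O_i(a)=\{0\},\quad O_i(b)=\{\delta\},\quad O_i(x)=\begin{cases}\mathbb Z_P&x\in S_i,\\ \{0,\delta\}&x\notin S_i.\end{cases}$$

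The automaton $A_i$ has state set $\mathbb Z_P$ and initial state $0$, and all its states accept. It has a transition from $\ell-1$ to $\ell$ labelled $(y,\tau)$ whenever $\ell-\tau(r+1)\in O_i(y)$. Let $A$ be the union of the $A_i$. The instance has size $O(Nd)$.

Suppose the $t$-th letter of $w$ is matched at position $\ell_t$ of a word accepted by $A_i$. Then its offset $o_t=\ell_t-t(r+1)$ is allowed. The next gap has length $r+o_{t+1}-o_t$ modulo $P$. So a valid embedding yields allowed offsets with $o_{t+1}-o_t\in\Delta$ for all $t$.

Conversely, every such sequence of offsets is realized: choose gap lengths in $G$ with the required residues, and fill the gaps with tagged copies of $\#$.

If $S_i\cap S'_j=\emptyset$, then between $a$ and $b$ in block $j$ the offset must go from $0$ to $\delta$ while staying in $\{0,\delta\}$. This is impossible, because $\delta\notin\Delta$.

If $S_i$ meets every $S'_j$, start with offset $0$. In each block, move to $\delta$ during the $P$ copies of one common element. Return to $0$ during the next $\#^P$, and keep the offset constant elsewhere.

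So the instance is positive exactly when some $S_i$ meets every $S'_j$. ∎

### 4.3 Case (c)

Take $\ell\in G$ whose residue is not in $R$. Choose a large multiple $L$ of $P$, so that $\ell+kL\notin G$ for all $k\ge1$.

Given $w$ and $A$, pass to $\#w\#$ and $\#L(A)\#$, where $\#$ is fresh. One of the words $\#w\#$ and $\#u\#$ is a factor of the other exactly when $u=w$.

On both sides, replace each letter $a$ by $(a,1)(a,2)\cdots(a,L)$. Then insert $\ell$ copies of a fresh filler after each letter. For $\mathrm{Sub}[G]$ do this in the text only. For $\mathrm{Sup}[G]$ do it in the automaton only.

Consecutive matched letters have consecutive tags modulo $L$. So the gap between them contains $kL$ non-filler letters for some $k\ge0$, and has length $\ell+kL(\ell+1)$. This lies in $G$ exactly when $k=0$. Valid embeddings therefore correspond to factor occurrences, and one exists exactly when $w\in L(A)$.

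All these substitutions also apply to regular expressions, and they keep a fixed alphabet fixed. ∎

## 5. Proof of Theorem 3

Both algorithms have only $O(m)$ rounds in which real work is done. We show how to jump from one such round to the next in amortized constant time.

We represent the unread text as a stack of compressed paths. This idea comes from constant-delay traversal of SLPs [14, 15]. A related combination of traversal with finite monoids appears in [16].

**Lemma 8.** Fix finite sets $\Sigma$ and $Z$ and a partial map $\theta\colon Z\times\Sigma\to Z$. Let $w$ be given by an SLP of size $g$, with a cursor at its left end. The operation $\mathrm{Run}(z)$ reads letters from the cursor, starting in state $z$, until it reaches a state $z'$ and a letter $a$ with $\theta(z',a)$ undefined. It returns $(z',a)$ and moves the cursor past that letter. If the text ends first, it returns the final state. Any $k$ calls take total time $O(g+k)$.

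*Proof.* Put the SLP in Chomsky normal form. For each variable $V$ and state $z$, compute bottom-up the state $\theta(z,V)$ reached after the word of $V$. It is undefined if the run stops inside that word.

Build a forest whose nodes are the pairs $v=(z,V)$ with $\theta(z,V)$ undefined.

- If $V\to a$, then $v$ is a root.
- If $V\to V'V''$ and $\theta(z,V')$ is undefined, then $v$ has parent $(z,V')$, and $\mathrm{rest}(v)=V''$.
- If $V\to V'V''$ and $\theta(z,V')$ is defined, then $v$ has parent $(\theta(z,V'),V'')$, and $\mathrm{rest}(v)$ is empty.

Store the root $\rho(v)$ of each node $v=(z,V)$. By induction, $\rho(v)$ gives the state and letter at which the run from $z$ on $V$ stops. The part of $V$ after that letter is the concatenation of the rests along $(\rho(v),v]$.

Add a two-node tree whose lower node has the start variable as its rest. Preprocess the forest by Lemma 4(b), with $f_v=\theta(\cdot,\mathrm{rest}(v))$. This takes time $O(g)$.

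We store the unread text as a stack of paths, each standing for the concatenation of its rests. Initially the stack holds the path of the added tree.

To execute Run, pop a path $(u,v]$ and query Lemma 4(b). If the run survives, continue from the resulting state with the next path. Otherwise the query returns a node $u'$ and a state $z'$, and $v'=(z',\mathrm{rest}(u'))$ is a node of the forest. Push $(u',v]$, then push $(\rho(v'),v']$, and return the state and letter of $\rho(v')$.

Each call pushes at most two paths, and each pop costs constant time. ∎

**Part (a), elastic rules.** First annotate the $j$-th letter with $\lambda_j$. Compute bottom-up the set $\Lambda(V)\subseteq M$ of images of markings of the colour word of $V$. Use variables $(V,\lambda)$ with $\lambda\subseteq M$. Replace each production $V\to V'V''$ by
$$(V,\lambda)\to(V',\Lambda(V'')\lambda)\,(V'',\lambda),$$
and each production $V\to a$ by $(V,\lambda)\to(a,\lambda)$. Pair the start variable with $\{1\}$. The new SLP has size $O(g)$. The set $\lambda_0$ is the value of $\Lambda$ at the start variable.

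After each executed round, bring all letters up to date. Let $\mathcal B$ be the set of triples $(a,X,Y)$ that index nonempty buckets. Since the alphabet is fixed, computing $\mathcal B$ takes constant time, and $\mathcal B$ has a constant number of possible values.

Apply Lemma 8 with states $(\mathcal B,\mu)$, where $\mu\in M$. On a letter $(a,\lambda)$ of colour $c$, the run stops if some $(a,X,Y)\in\mathcal B$ satisfies
$$X\mu h(\bar c)\not\sqsubseteq Y\mu h(c)$$
in the preorder defined by $\lambda$. Otherwise it moves to $(\mathcal B,\mu h(c))$.

Thus $\mathrm{Run}(\mathcal B,1)$ finds the next round with a useful transition, or reaches the end of the text. The skipped rounds only multiply every $X(q)$ by the returned $\mu$. We record this by appending one node to the clock. We then execute the round found, as in Section 3.3.

Each such round contains an update. So there are $O(m)$ calls, and the total time is $O(g+m)$.

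**Part (a), supersequences.** To add the tags of Section 4.1, pair each variable with its starting position modulo $P$.

For each letter, maintain the number of sources with a loop on it. This costs $O(m)$ in total. It gives, in time $O(\sigma)$, the set $W$ of letters on which some source has no loop.

In a round whose letter is outside $W$, all sources are full and stay full. By (F1), no state is active, so nothing changes. Use Lemma 8, with states $W\subseteq\Sigma$, to jump to the next letter in $W$. That round kills a source. So again there are $O(m)$ calls, and the total time is $O(g+m)$.

**Part (b), the algorithm.** For unconstrained subsequences, $M$ is trivial. So both problems of [1] need only $O(m)$ jumps to the next letter of a set $W$, and each $W$ is computed in time $O(\sigma)$.

Build the forest of Lemma 8 only for the $\sigma$ states "stop at $a$". It has $O(\sigma g)$ nodes. For each letter $b$, flag the nodes whose rest contains $b$, and apply Lemma 4(a). Also list the letters of each variable in order of first occurrence. All this takes time $O(\sigma^2g)$.

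On a popped path, at most $\sigma$ queries find the first node $u'$ whose rest contains a letter of $W$. The list for that rest gives the first such letter $a$. Continue as in Lemma 8, with $v'$ the node for $\mathrm{rest}(u')$ and the state "stop at $a$". Each jump takes amortized time $O(\sigma)$, for a total of $O(\sigma^2g+\sigma m)$.

**Part (b), the reduction.** Take a graph on $\{1,\dots,N\}$ without isolated vertices. Let $H_v$ be the neighbourhood of $v$, and let $\overline{H_v}$ be its complement in the vertex set. Let the variable $U_v$ list $H_v$, and let $V_v$ concatenate the $U_u$ with $u\in H_v$. The word
$$w=V_1\#V_2\#\cdots V_N\#$$
has an SLP of size $O(N^2)$. The graph has a triangle exactly when some $V_v$ contains a letter of $H_v$.

Consider the languages
$$\bigcup_{v}\#^{v-1}H_v\,\#^{N-v+1}\qquad\text{and}\qquad \overline{H_1}^{\,*}\#\ \overline{H_2}^{\,*}\#\cdots\overline{H_N}^{\,*}\#.$$
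Both have regular expressions of size $O(N^2)$. Their words contain exactly $N$ separators, as does $w$, so every embedding aligns the separators.

Hence $w$ has a subsequence in the first language exactly when the graph has a triangle. It has a supersequence in the second exactly when the graph has none. ∎
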